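\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HH}{H}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Most cubic fields give no new points on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point on a curve over $\Q$ is new over a number field $L$ if its field of definition is $L$. Khawaja and Siksek conjecture that a curve of genus at least $2$ has no new points over $100\%$ of the number fields of any fixed degree $n$. This was recently proved for $n=2$. We prove it for $n=3$, $4$ and $5$ and all curves of genus at least $4$, $6$ and $14$, respectively. We also bound the number of primitive points of any degree and bounded discriminant on a curve of large genus, and obtain cases of the conjecture in every degree divisible by $2$, $3$ or $5$.
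\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a curve of genus $g\ge 2$ over $\Q$ with Jacobian $J$. Curves are smooth, projective and geometrically integral. A point $P\in C(L)$ over a number field $L$ is \emph{new} if $\Q(P)=L$. Let $F_n(X)$ be the set of isomorphism classes of number fields of degree $n$ with $|\disc L|\le X$. Khawaja and Siksek \cite{KS} conjecture that, for every $n\ge 2$,
\begin{equation}\label{eq:conj}
	\lim_{X\to\infty}\frac{\#\{L\in F_n(X)\;:\;\text{$C$ has a new point over $L$}\}}{\#F_n(X)}=0\,.
\end{equation}
In degree $3$ we prove:

\begin{Theorem}\label{thm:1}
	Suppose that $g\ge 4$ or that $J(\Q)$ is finite. Then $C(L)=C(\Q)$ for $100\%$ of cubic fields $L$, ordered by absolute discriminant.
\end{Theorem}

The difficulty in \eqref{eq:conj} is that a point of very large height might generate a field of small discriminant. Granville \cite{Gr} used the $abc$ conjecture to exclude this for quadratic twists of hyperelliptic curves. Unconditional cases of \eqref{eq:conj} were found in \cite{KS,MT} for certain covers of curves of genus $0$ or $1$, under hypotheses on the branch points. The case $n=2$ has now been proved in full in \cite{QF}. For $n=3$, further cases are deduced from the $abc$ conjecture in \cite{NP}, among them the curves $X_0(22)$, $X_0(28)$ and $X_0(50)$. These three have finite Mordell--Weil group, so Theorem~\ref{thm:1} covers them unconditionally. The theorem is not explained by local obstructions alone: there are trigonal curves for which a positive proportion of cubic fields occur as fibres everywhere locally (see Example~\ref{ex:local}).

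In higher degree we have the following.

\begin{Theorem}\label{thm:2}
	The conjecture \eqref{eq:conj} holds in each of the following cases.
	\begin{enumerate}
		\item $n=4$ and $g\ge 6$.
		\item $n=5$ and $g\ge 14$.
		\item $n\in\{4,5\}$, $J(\Q)$ is finite and $g>(n-1)(n-2)/2$.
		\item $n$ is divisible by $2$, $3$ or $5$, $g\ge 2n^2$, and there is no morphism of curves $C\to C'$ over $\Q$ whose degree $e$ divides $n$ and satisfies $1<e<n$.
	\end{enumerate}
\end{Theorem}

Case (4) allows curves with a map of degree $n$ to $\PP^1$, which have infinitely many points of degree $n$. The order of magnitude of $\#F_n(X)$ is unknown for $n\ge 6$, and we get around this by counting points instead of fields. Call a closed point $P$ of degree $n$ \emph{induced} if $P=\pi^*P'$ as divisors, for some morphism of curves $\pi:C\to C'$ over $\Q$ with $1<\deg\pi<n$. If $P$ is primitive, meaning that $\Q(P)/\Q$ has no proper intermediate field, then it is not induced.

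\begin{Theorem}\label{thm:3}
	Suppose $n\ge 2$ and $g\ge 2n^2$. The number of closed points $P\in C$ of degree $n$ which are not induced and satisfy $|\disc\Q(P)|\le X$ is $o(X)$.
\end{Theorem}

If $q\in\{2,3,5\}$ divides $n$, then $\#F_n(X)\gg X$, as one sees by counting the extensions of degree $q$ of a fixed field of degree $n/q$ (see \cite{DW,BSW}). So Theorem~\ref{thm:3} implies case (4) of Theorem~\ref{thm:2}.

We deduce these results from two further theorems. The first deals with points that move in a one-parameter family. Say that a set of fields of degree $n$ is \emph{negligible} if it has $o(X)$ members in $F_n(X)$. An \emph{$S_n$-field} is a field of degree $n$ whose Galois closure has group $S_n$.

\begin{Theorem}\label{thm:4}
	Let $B$ be a curve over $\Q$ and let $\phi:Y\to B$ be its normalization in a field extension of $\Q(B)$ of degree $n\ge 2$. Let $g_Y$ be the genus of a geometric component of $Y$. For $b\in B(\Q)$ outside the branch locus, let $L_b$ be the \'etale algebra of $\phi^{-1}(b)$.
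	\begin{enumerate}
		\item If $n=3$ and $g_Y\ge 2$, then the fields among the $L_b$ form a negligible set.
		\item If $n\in\{4,5\}$, then the $S_n$-fields among the $L_b$ form a negligible set.
		\item If $g_Y\ge 2n^2$, then the number of $b$ with $|\disc L_b|\le X$ is $o(X)$.
	\end{enumerate}
\end{Theorem}

The second limits the families of larger dimension. We regard a closed point of degree $n$ as a rational point of the symmetric power $C^{(n)}$.

\begin{Theorem}\label{thm:5}
	Let $\Sigma$ be a set of closed points of degree $n$ on $C$ whose Zariski closure in $C^{(n)}$ is irreducible of dimension at least $2$.
	\begin{enumerate}
		\item If some point of $\Sigma$ is not induced, then $g\le (n-1)(3n-2)/2$. If in addition $J(\Q)$ is finite, then $g\le(n-1)(n-2)/2$.
		\item If the residue fields of the points of $\Sigma$ are $S_n$-fields, then $g\le 3$ when $n=3$, $g\le 5$ when $n=4$, and $g\le 13$ when $n=5$.
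	\end{enumerate}
\end{Theorem}

In cases (1) and (3) of Theorem~\ref{thm:4}, the algebra $L_b$ gives a rational point on a quadratic twist of the discriminant curve of $\phi$. This curve is also used in \cite{KL,NP}. When it has genus at least $2$, the twists that occur have density zero by \cite{QF}. That is not enough, since many fields might share a discriminant. We bound the number of such fields by the number of rational points on the twist, and control this on average by theorems of Silverman and Smith. Browning and Chan \cite{BC} make a similar use of Smith's theorem for integral points on elliptic curves. When the discriminant curve has genus $0$ or $1$, we first descend along a covering ramified at the other branch points, as in Darmon--Granville \cite{DG}. Case (2) uses a local obstruction of the kind found by K\"onig, Legrand and Neftin \cite{KLN}. The proof of Theorem~\ref{thm:5} uses methods of Abramovich--Harris \cite{AH} and Debarre--Fahlaoui \cite{DF}. Related genus bounds are due to Kadets--Vogt \cite{KV}.

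\begin{Remark}
	We do not prove \eqref{eq:conj} in full. In degree $3$ the remaining curves have genus $2$ or $3$ and a Jacobian of positive rank. For prime $n\ge 7$ and $g\ge 2n^2$, Theorem~\ref{thm:3} reduces the conjecture to the expected, but unproved, bound $\#F_n(X)\gg X$.
\end{Remark}

\section{Proof of Theorem \ref{thm:4}}

We use the following results. Of these, (C) is from a recent preprint. It is not needed in degree $5$.
\begin{itemize}
	\item[(A)] (Silverman \cite{Si}.) For a curve $W/\Q$ of genus at least $2$ there is a constant $\gamma$ such that every twist $W'$ of $W$ satisfies $\#W'(\Q)\le\gamma\cdot 7^{\rank\Jac(W')(\Q)}$.
	\item[(B)] (Smith \cite[Theorem 1.1]{Sm}.) For an abelian variety $A/\Q$ with quadratic twists $A^d$, and any fixed $m>0$,
	\[
		\sum_{0<|d|\le X}\exp\bigl(m\rank A^d(\Q)\bigr)\ll_{A,m}X\,.
	\]
	\item[(C)] (\cite[Theorem 1.1]{QF}.) If $W$ is a curve of genus at least $2$ over a number field $k$, then $W(K)=W(k)$ for $100\%$ of quadratic extensions $K/k$, ordered by discriminant. Equivalently, there are $o(X)$ exceptions with $|\disc K|\le X$.
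	\item[(D)] (Davenport--Heilbronn \cite{DH}, Bhargava \cite{Bh4,Bh5}; see \cite{BSW} for local conditions.) For $n\in\{3,4,5\}$ the number of $S_n$-fields in $F_n(X)$ is asymptotic to $c_nX$ with $c_n>0$. The algebras $L\otimes\Q_p$ at finitely many primes are asymptotically independent, and an \'etale $\Q_p$-algebra $E$ of degree $n$ occurs with probability proportional to $|\disc E|_p/\#\Aut E$. The sum of these weights is $1+O(1/p)$. The number of fields in $F_3(X)$ with $p^2\mid\disc L$ is $O(X/p^2)$, uniformly in $p$.
	\item[(E)] (See \cite{DH,Wo,Bh5}.) The cyclic cubic fields, the quartic fields with group $A_4$ and the quintic fields with group other than $S_5$ form negligible sets.
\end{itemize}

\begin{Lemma}\label{lem:sieve}
	Let $n\in\{3,4,5\}$ and let $\calP$ be a set of primes with $\sum_{p\in\calP}1/p=\infty$. For $p\in\calP$ let $E_p$ be an \'etale $\Q_p$-algebra of degree $n$ whose discriminant has valuation $1$. The $S_n$-fields $L$ with $L\otimes\Q_p\not\simeq E_p$ for all $p\in\calP$ form a negligible set.
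\end{Lemma}

\begin{proof}
	By (D) there is a $c>0$ such that each $E_p$ occurs with probability at least $c/p$. The upper density of the set is therefore at most $\prod_{p\in\calP,\,p\le y}(1-c/p)$ for every $y$.
\end{proof}

\begin{Lemma}\label{lem:double}
	Let $B/\Q$ be a curve of genus $g_B$ and let $\delta\in\Q(B)^\times$ have odd order at exactly $s$ geometric points. Suppose that $s\ge 6$, or that $s>0$ and $g_B\ge 1$. Then the number of $b\in B(\Q)$ such that $\delta(b)\in d\,\Q^{\times2}$ for some integer $d$ with $0<|d|\le X$ is $o(X)$.
\end{Lemma}

\begin{proof}
	For square free $d$, let $W_d$ be the double cover of $B$ given by $dw^2=\delta$, and let $a(d)$ be the number of $b\in B(\Q)$ with $\delta(b)\in d\,\Q^{\times 2}$. The hypotheses ensure that $W_1$ is geometrically integral of genus at least $2$. Let $A=\Jac(W_1)$. As $W_d$ and $W_1$ are isomorphic over $\Q(\sqrt d)$,
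	\[
		\rank\Jac(W_d)(\Q)\le\rank A(\Q)+\rank A^d(\Q)\,.
	\]
	Hence (A) gives $a(d)\le\#W_d(\Q)\ll 7^{\rank A^d(\Q)}$, and (B) gives $\sum_{|d|\le X}a(d)^2\ll X$.

	If $d\ne 1$ and $a(d)\neq 0$, then $W_1$ has a new point over $\Q(\sqrt d)$. By (C) this happens for $o(X)$ values with $|d|\le X$. The Cauchy--Schwarz inequality now gives
	\[
		\sum_{|d|\le X}a(d)\le\#\{d\;:\;|d|\le X,\ a(d)\ne0\}^{1/2}\Bigl(\sum_{|d|\le X}a(d)^2\Bigr)^{1/2}=o(X)\,.\qedhere
	\]
\end{proof}

\subsection{Ramification and descent}

Let $\phi:Y\to B$ be as in Theorem~\ref{thm:4}, with reduced branch locus $R$. There is nothing to prove if $B(\Q)$ is finite, so we assume that it is infinite. Then $g_B\le 1$ by Faltings' theorem. For a geometric point $z$ of $R$, let $\sigma_z\in S_n$ be a permutation whose cycle lengths are the ramification indices above $z$. Its cycle type depends only on the Galois orbit of $z$.

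Choose a finite set $S$ of primes, containing all $p\le n$, such that over $\Z[1/S]$ the following hold: $\phi$ extends to a finite flat map of smooth projective models, this map is \'etale outside the closure of $R$, and the closures of $R$ and of $\phi^{-1}(R)_{\mathrm{red}}$ are \'etale. Let $p\notin S$ and $b\in (B\setminus R)(\Q)$. The closure of $b$ meets that of $R$ above $p$ with some multiplicity $m\ge0$. If $m=0$, then $L_b$ is unramified at $p$. If $m>0$, then a unique $z\in R(\Q_p)$ has the same reduction as $b$, and we say that $b$ \emph{meets $z$ with multiplicity $m$}. The next lemma is standard (cf.\ \cite{Be}).

\begin{Lemma}\label{lem:inertia}
	Suppose $b$ meets $z$ with multiplicity $m>0$ at $p\notin S$. Let $z_1,\dots,z_k$ be the geometric points above $z$ and $e_1,\dots,e_k$ their ramification indices.
	\begin{enumerate}
		\item Inertia at $p$ acts on $\phi^{-1}(b)$ through a cyclic group generated by a permutation with the cycle type of $\sigma_z^m$.
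		\item If $\sigma_z$ is even and $p^2\nmid\disc L_b$, then the order of $\sigma_z$ divides $m$.
		\item If all $z_i$ are defined over $\Q_p$, then $L_b\otimes\Q_p\simeq\prod_i\Q_p[u]/(u^{e_i}-a_ip^m)$ with $a_i\in\Z_p^\times$.
	\end{enumerate}
\end{Lemma}

\begin{proof}
	Let $\calO$ be the ring of integers of a finite unramified extension of $\Q_p$ over which the $z_i$ are defined. Over $\calO$, the completed local rings at the reductions of $z$ and $z_i$ are $\calO[[\tau]]$ and $\calO[[u_i]]$, where $\tau$ and $u_i$ cut out $z$ and $z_i$. The element $\tau$ is a unit times $u_i^{e_i}$. As $p\nmid e_i$, we can change $u_i$ so that $u_i^{e_i}=c_i\tau$ with $c_i\in\calO^\times$. The fibre over the closure of $b$ is then
	\begin{equation}\label{eq:fibre}
		\prod_i\calO[u]/\bigl(u^{e_i}-c_i\tau(b)\bigr)\,,
	\end{equation}
	where $\tau(b)$ has valuation $m$. This proves (1) and (3). The ramification is tame, so the valuation of $\disc L_b$ is $n$ minus the number of cycles of $\sigma_z^m$. This is at least $2$ when $\sigma_z^m$ is even and nontrivial, which proves (2).
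\end{proof}

Now let $\ell$ be a prime and let $T\subset R$ be a subscheme with $t\ge 2$ geometric points. Use a rational base point to map $B\setminus T$ to the generalized Jacobian with modulus $T$, and pull back multiplication by $\ell$. This gives a geometrically connected torsor over $B\setminus T$ under a Galois module $M$ of exponent $\ell$ and order $\ell^{2g_B+t-1}$. It extends to a covering of curves $B'\to B$ with ramification index $\ell$ over every point of $T$. For $\xi\in\HH^1(\Q,M)$ let $B'_\xi\to B$ be the corresponding twist.

Fix a finite Galois extension $F/\Q$ over which $M$, $\mu_\ell$ and $\Jac(B')[\ell]$ are constant. Enlarge $S$ so that Lemma~\ref{lem:inertia} also applies to $B'\to B$, and so that $S$ contains $\ell$ and the primes ramified in $F$. For a finite set of primes $S'\supset S$, let $B(S')$ be the set of $b\in(B\setminus R)(\Q)$ whose intersection multiplicity with $T$ is divisible by $\ell$ at every $p\notin S'$.

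\begin{Lemma}\label{lem:descent}
	With this notation the following hold.
	\begin{enumerate}
		\item $B(S')$ is covered by the images of $B'_\xi(\Q)$ for finitely many $\xi$.
		\item If $t\ge 5$, then $\#B(S')\le c^{\#S'}$ with $c$ independent of $S'$.
	\end{enumerate}
\end{Lemma}

\begin{proof}
	Let $G_{k,S'}$ denote the Galois group of the maximal extension of a number field $k$ unramified outside $S'$ and infinity. By Lemma~\ref{lem:inertia}(1), the fibre of $B'$ over $b\in B(S')$ is unramified outside $S'$. Its class $\xi$ therefore lies in the finite group $\HH^1(G_{\Q,S'},M)$, and $b$ lifts to $B'_\xi(\Q)$. This proves (1).

	Kummer theory gives $\dim\HH^1(G_{F,S'},\mu_\ell)\ll\#S'$. If $G_{F,S'}$ acts through an $\ell$-group on a finite module $N$ of exponent $\ell$, then $N$ has a filtration with quotients $\Z/\ell\Z\simeq\mu_\ell$. Hence
	\begin{equation}\label{eq:h1}
		\dim\HH^1(G_{F,S'},N)\ll\dim N\cdot\#S'\,.
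	\end{equation}
	Taking $N=M$ and using inflation-restriction, we see that there are $\exp(O(\#S'))$ classes $\xi$ to consider. For each of them $J_\xi:=\Jac(B'_\xi)$ has good reduction outside $S'$. The group $G_{F,S'}$ acts on $J_\xi[\ell]$ through the homomorphism $\xi:G_{F,S'}\to M$, so \eqref{eq:h1} applies to $N=J_\xi[\ell]$. As $J_\xi(F)/\ell J_\xi(F)$ embeds in $\HH^1(G_{F,S'},J_\xi[\ell])$, we obtain $\rank J_\xi(\Q)\ll\#S'$. Finally, for $t\ge5$,
	\[
		2g_{B'}-2=\#M\cdot\bigl(2g_B-2+t(1-1/\ell)\bigr)>0\,,
	\]
	so (A) gives $\#B'_\xi(\Q)\le\exp(O(\#S'))$. This proves (2).
\end{proof}

For the rest of this section $\delta\in\Q(B)^\times$ is the discriminant of a basis of $\Q(Y)$ over $\Q(B)$. It has odd order exactly at the points $z$ for which $\sigma_z$ is odd. The number $s$ of these points is even. For all but finitely many $b$ we have
\begin{equation}\label{eq:disc}
	\delta(b)\in\disc(L_b)\,\Q^{\times2}\,.
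\end{equation}

\subsection{Proof of Theorem~\ref{thm:4} case (1)}

If $Y$ were geometrically reducible, its three components would be isomorphic to $B$, contrary to $g_Y\ge 2$. So $Y$ is a curve. Let $T$ consist of the $t$ points at which $\sigma_z$ is a $3$-cycle.

Suppose $s=0$. By Lemma~\ref{lem:inertia}(1), $L_b\otimes\Q_p\not\simeq\Q_p(\sqrt p)\times\Q_p$ for all $p\notin S$. The result follows from Lemma~\ref{lem:sieve} and (E). If $s\ge 6$, or if $s>0$ and $g_B=1$, it follows from \eqref{eq:disc} and Lemma~\ref{lem:double}.

It remains to treat $g_B=0$ and $s\in\{2,4\}$. The Riemann--Hurwitz formula gives $s+2t=2g_Y+4\ge 8$. So either $s=4$ and $t\ge2$, or $s=2$ and $t\ge 3$. Form the covering $B'\to B$ for this $T$ and $\ell=3$. It has degree $3^{t-1}$ and is unramified outside $T$. The pullback of $\delta$ to any $B'_\xi$ therefore has odd order at $3^{t-1}s\ge 12$ points.

Let $y$ be large and let $S'$ be the set of primes up to $y$. By (D), only $O(X/y)$ fields in $F_3(X)$ have discriminant divisible by the square of a prime outside $S'$. If $L_b$ is one of the other fields, then $b\in B(S')$ by Lemma~\ref{lem:inertia}(2). By Lemma~\ref{lem:descent}(1), $b$ lifts to a rational point on one of finitely many curves $B'_\xi$. Lemma~\ref{lem:double}, applied to each of these, shows that there are $o(X)$ such $b$ for fixed $y$. In all, at most $O(X/y)+o(X)$ fields in $F_3(X)$ occur. Letting $X$ and then $y$ tend to infinity completes the proof.

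\subsection{Proof of Theorem~\ref{thm:4} case (2)}

Let $\calP$ be the set of primes $p\notin S$ with $p\equiv1\pmod{n!}$ which split completely in the residue fields of all points of $\phi^{-1}(R)$. It has positive density by Chebotarev's theorem. For $p\in\calP$ put
\[
	E_p=\Q_p(\sqrt p)\times U_p\times\Q_p^{\,n-4}\,,
\]
where $U_p$ is the unramified quadratic extension of $\Q_p$. By Lemma~\ref{lem:sieve} it is enough to show that $L_b\otimes\Q_p$ is never isomorphic to $E_p$.

Suppose it is. Then $b$ meets some $z$ with multiplicity $m>0$, and $\sigma_z^m$ is a transposition. The $m$th power of an $e$-cycle consists of $\gcd(e,m)$ cycles of length $e/\gcd(e,m)$. So one of the $e_i$ is $2$ and $m$ is odd, while the other $e_i$ divide $m$ and are therefore odd. In Lemma~\ref{lem:inertia}(3) the factor with $e_i=2$ is a ramified field. As $\Q_p$ contains the $e_i$th roots of unity, each remaining factor is a product of fields of degree dividing $e_i$. Thus $U_p$ is not a factor of $L_b\otimes\Q_p$, a contradiction.

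\subsection{Proof of Theorem~\ref{thm:4} case (3)}

If $s\ge 6$, then \eqref{eq:disc} and Lemma~\ref{lem:double} give the result. So assume $s\le 4$. Let $r$ be the number of geometric points of $R$. As $g_B\le1$, the Riemann--Hurwitz formula for a geometric component of $Y$ gives
\[
	r(n-1)\ge 2g_Y-2\ge 4n^2-2\,,
\]
whence $r>4n+4$. So $\sigma_z$ is even and nontrivial at more than $4n$ points. The order of each such $\sigma_z$ has a prime factor at most $n$. We can therefore choose a prime $\ell$ for which the Galois stable set
\[
	T=\{z\;:\;\text{$\sigma_z$ is even and has order divisible by $\ell$}\}
\]
has at least $5$ elements.

Suppose $|\disc L_b|\le X$ and let $f$ be the product of the primes whose square divides $\disc L_b$. Then $f\le X^{1/2}$. By Lemma~\ref{lem:inertia}(2), $b\in B(S')$ where $S'=S\cup\{p:p\mid f\}$. Write $\omega(f)$ for the number of prime factors of $f$. By Lemma~\ref{lem:descent}(2) the number of such $b$ is at most
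\[
	\sum_{f\le X^{1/2}}c^{\#S+\omega(f)}\ll_\epsilon X^{1/2+\epsilon}\,.
\]

\section{Proof of Theorem \ref{thm:5}}

Let $Z\subset C^{(n)}$ be the closure of $\Sigma$ and let $d\ge 2$ be its dimension. Its rational points are dense, so it is geometrically irreducible. By Faltings' theorem on subvarieties of abelian varieties \cite{Fa}, its image $A\subset\Pic^n(C)$ is a translate of an abelian subvariety of $J$. Let $h=\dim A\le d$. Distinct closed points are disjoint, so no geometric point of $C$ lies on every member of $Z$.

For $k\ge1$ let $A_k\subset\Pic^{kn}(C)$ be the sum of $k$ copies of $A$. It also has dimension $h$. The map $Z^k\to A_k$ is surjective, so all its fibres have dimension at least $kd-h$. The addition map $Z^k\to C^{(kn)}$ is finite. It follows that
\begin{equation}\label{eq:dim}
	\dim|\lambda|\ge kd-h\ge 2(k-1)\quad\text{for all }\lambda\in A_k\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:5} case (1)}

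Fix $D_0\in\Sigma$. We first observe that, given $D\in Z(\Qbar)$ and a finite set $\Phi\subset C(\Qbar)$, there exist $D',D''\in Z(\Qbar)$ disjoint from $\Phi$ such that
\begin{equation}\label{eq:three}
	D+D'+D''\sim 3D_0\,.
\end{equation}
Indeed, the members of $Z$ disjoint from $\Phi$ form a dense open set. Its image contains a dense open subset of $A$, and this meets its own image under the involution $a\mapsto3[D_0]-[D]-a$ of $A$.

Taking $D$ disjoint from $\Phi$ as well, we see that $|3D_0|$ has no base points. The map it defines factors over $\Q$ as $C\stackrel{\pi}{\to}C'\to\PP^r$, where $C'$ is the normalization of the image. By \eqref{eq:dim} we have $r\ge4$. Every member of $|3D_0|$ is a pullback under $\pi$. For any $D\in Z(\Qbar)$, apply \eqref{eq:three} with $\Phi$ the union of the fibres of $\pi$ that meet $D$. This shows that $D$ is itself a pullback. Hence $e=\deg\pi$ divides $n$, and $n/e\ge d\ge2$.

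If $e>1$, then every point of $\Sigma$ is induced, contrary to hypothesis. So $C$ is birational to a nondegenerate curve of degree $3n$ in $\PP^r$ with $r\ge 4$. Since $3n-1=3(n-1)+2$, Castelnuovo's bound \cite[Chapter III]{ACGH} gives
\[
	g\le 3\binom{n-1}{2}+2(n-1)=\frac{(n-1)(3n-2)}{2}\,.
\]

If $J(\Q)$ is finite, then $h=0$ and $Z\subset|D_0|$. So $|D_0|$ is base point free of dimension at least $2$. As before, the map it defines is birational onto its image. Thus $C$ has a plane model of degree $n$, and $g\le(n-1)(n-2)/2$.

\subsection{Proof of Theorem~\ref{thm:5} case (2)}

Let $D=x_1+\dots+x_n$ be the generic member of $Z$, written over an algebraic closure of $\Q(Z)$. The Galois group of $D$ over $\Q(Z)$ contains that of every specialization in some dense open subset of $Z$, so it is $S_n$. The field $\Q(x_1,\dots,x_n)$ has transcendence degree $d\ge2$. Hence some pair $(x_i,x_j)$ is a generic point of $C\times C$, and by symmetry this holds for all $i\neq j$.

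For a space $V$ of sections of a line bundle on $C$, defined over $\Q$, let $s(V)$ be the number of linear conditions that $D$ imposes on $V$. By symmetry, any $s(V)$ of the $x_i$ impose independent conditions.

\begin{Lemma}\label{lem:conditions}
	If $s(V)=0$, $1$ or $2$, then $\dim V$ is at most $0$, $1$ or $3$, respectively.
\end{Lemma}

\begin{proof}
	No nonzero section in $V$ vanishes at $x_1$, which gives the first case. If $\dim V\ge 2$, then $V$ defines a nonconstant map $\psi$ to projective space. The points $\psi(x_i)$ are distinct, because each pair is generic. So $s(V)\ge 2$. If $s(V)=2$, then the generic secant of $\psi(C)$, through $\psi(x_1)$ and $\psi(x_2)$, also contains $\psi(x_3)$. By the trisecant lemma \cite[Chapter III]{ACGH}, $\psi(C)$ lies in a plane, and so $\dim V\le 3$.
\end{proof}

Let $V\subset\HH^0(C,\Omega^1)$ be the space of forms whose associated invariant form on $\Pic^n(C)$ restricts to zero on $A$. Then $\dim V=g-h\ge g-d$. Evaluation at the $x_i$ maps $V$ to the cotangent space of $C^{(n)}$ at $D$, and this map is the codifferential of the Abel--Jacobi map. Its image annihilates the tangent space of $Z$, so $s(V)\le n-d$.

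If $n=3$, then Lemma~\ref{lem:conditions} gives $g\le d+\dim V\le 3$ both for $d=2$ and for $d=3$. If $n=4$, it gives $g\le 5$ for $d=2$ and $g\le4$ for $d=3,4$.

Now let $n=5$, and let $r_k$ be the minimum of $\dim|\lambda|$ over $\lambda\in A_k$. For large $k$ every $\lambda$ attains this minimum, which is $5k-g$. Multiplication by $k$ maps $A$ onto $A_k$, and $\Sigma$ is dense in $Z$. By semicontinuity we can therefore choose $D_0\in\Sigma$ with $\dim|kD_0|=r_k$ for all $k\ge 1$. For $k\ge2$ the class of $kD_0-D$ is the generic point of $A_{k-1}$, so
\[
	s_k:=s\bigl(\HH^0(C,kD_0)\bigr)=r_k-r_{k-1}\,.
\]
By \eqref{eq:dim} we have $r_2\ge 2$ and $r_3\ge 4$. Hence $s_2\ge 2$ and $s_3\ge 3$ by Lemma~\ref{lem:conditions}. For $a,b\ge2$ we also have
\[
	s_{a+b}\ge\min(5,\,s_a+s_b-1)\,.
\]
To see this, take that many of the $x_i$, single out one of them, and divide the others into two sets of sizes less than $s_a$ and $s_b$. There are sections of $aD_0$ and $bD_0$ that vanish on the respective sets but not at the chosen point, and their product separates that point from the others.

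It follows that $s_4\ge3$, $s_5\ge 4$ and $s_k=5$ for all $k\ge 6$. Taking $k$ large, we find
\[
	g=5k-r_k=(5-r_1)+\sum_{j=2}^{k}(5-s_j)\le 5+3+2+2+1=13\,.
\]

\section{Proof of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}

A positive proportion of quartic fields have a quadratic subfield, so these need separate treatment.

\begin{Lemma}\label{lem:quartic}
	The quartic fields which have a quadratic subfield, and over which $C$ has a new point, form a negligible set.
\end{Lemma}

\begin{proof}
	By (C), those containing a fixed quadratic field $K$ form a negligible set. It therefore suffices to show that the number of fields in $F_4(X)$ containing $K$ is $O(X\Delta^{-3/2})$ uniformly in $K$, where $\Delta=|\disc K|$. Indeed, this bound is summable over $K$.

	The relative discriminant of $K(\sqrt\alpha)/K$ has norm at most $X/\Delta^2$, and it determines the parity of the valuation of $\alpha$ at each odd prime. So each ideal is the discriminant of $O(\#\Cl(K)[2])$ quadratic extensions, and this is $O(\Delta^\epsilon)$ by genus theory. The number of ideals of norm at most $y\ge1$ is $O(y\log\Delta)$. For $y\le\Delta^2$ this follows by comparison with the divisor function. For $y>\Delta^2$ the number is $L(1,\chi_K)y+O(\Delta y^{1/2})$, and $L(1,\chi_K)\ll\log\Delta$. Together these give the required bound.
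\end{proof}

For Theorem~\ref{thm:3}, let $\Sigma$ be the set of closed points of degree $n$ which are not induced. For Theorem~\ref{thm:1} and cases (1)--(3) of Theorem~\ref{thm:2}, let $\Sigma$ be the set of closed points whose residue field is an $S_n$-field. These are not induced, and by (E) and Lemma~\ref{lem:quartic} the other points of degree $n$ give a negligible set of fields.

In each case Theorem~\ref{thm:5} shows that every irreducible component of the closure of $\Sigma$ in $C^{(n)}$ has dimension at most $1$. Let $B$ be the normalization of a component of dimension $1$. It is geometrically integral, because its rational points are dense. The divisor on $C_{\Q(B)}$ given by its generic point is a closed point of degree $n$, since otherwise only finitely many of its specializations would be closed points. Let $\phi:Y\to B$ be the normalization of $B$ in the residue field of this point. The natural map $Y\to C$ is nonconstant, so $g_Y\ge g$. For all but finitely many $b\in B(\Q)$ the fibre $\phi^{-1}(b)$ is isomorphic to the divisor on $C$ that $b$ represents.

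Now apply Theorem~\ref{thm:4} to each of the finitely many components. Case (3) proves Theorem~\ref{thm:3}, and hence case (4) of Theorem~\ref{thm:2}. As $\#F_n(X)\gg X$ for $n\le5$, cases (1) and (2) prove Theorem~\ref{thm:1} and the rest of Theorem~\ref{thm:2}.

\section{Further Remarks}

The proof of Theorem~\ref{thm:4}(2) shows that almost every $S_4$- or $S_5$-field fails to be a fibre of $\phi$ over some $\Q_p$. This is false for cubic fields.

\begin{Proposition}\label{prop:local}
	Let $\phi:C\to\PP^1$ have degree $3$ and a rational branch point $z$ for which $\sigma_z$ is a transposition. A positive proportion of cubic fields $L$ are such that $L\otimes\Q_v$ is a fibre of $\phi$ over $\PP^1(\Q_v)$ for every place $v$. Of these, $0\%$ are fibres of $\phi$ over $\PP^1(\Q)$.
\end{Proposition}

\begin{proof}
	The geometric monodromy group is $S_3$. For large $p$, Chebotarev's theorem for function fields shows that every unramified cubic $\Q_p$-algebra is a fibre. Both points above $z$ are rational, so \eqref{eq:fibre} holds with $\calO=\Z_p$. Letting $\tau(b)$ run over $p\Z_p^\times$, we obtain both algebras whose discriminant has valuation $1$. Thus for large $p$ every cubic \'etale algebra which is not a totally ramified field is a fibre. At each remaining place choose one \'etale fibre. The cubic fields satisfying these local conditions have positive density by \cite[Theorem 8]{BST}. The last assertion is Theorem~\ref{thm:4}(1).
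\end{proof}

\begin{Example}\label{ex:local}
	Let $C$ be given by $y^3-3y=x^5+x+2$ and let $\phi=x$. The map $\phi$ is totally ramified at infinity and simply branched at the ten roots of $x(x^4+1)(x^5+x+4)$. So $C$ has genus $4$, and Proposition~\ref{prop:local} applies with $z=0$.
\end{Example}

K\"onig and Legrand \cite[Question 1.1]{KL} ask whether the specializations of a regular Galois extension of $\Q(T)$ with group $G$ have density zero among all $G$-extensions of $\Q$, apart from a small list of exceptions. They prove this for covers with at least seven branch points, assuming the $abc$ conjecture and the lower bound in Malle's conjecture. For the following covers the $abc$ conjecture is not needed.

\begin{Proposition}
	Let $E/\Q(T)$ be a regular Galois extension with group $G$ which has a quadratic subextension of genus at least $2$. The number of its specializations with group $G$ and absolute discriminant at most $X$ is $o(X^{2/\#G})$. In particular they have density zero whenever Malle's lower bound holds for $G$, as it does for nilpotent $G$ by \cite{KM}.
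\end{Proposition}

\begin{proof}
	Write the quadratic subextension as $\Q(T)(\sqrt\delta)$. For all but finitely many $b$, a specialization at $b$ with group $G$ contains the quadratic field $\Q(\sqrt{\delta(b)})$. The discriminant $d$ of this field satisfies $|d|^{\#G/2}\le X$, so the count follows from Lemma~\ref{lem:double}. As $G$ has even order, Malle's lower bound is $\gg X^{2/\#G}$.
\end{proof}

\end{document}
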